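# Cycles of Random Complexes in Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons attached to every finite CW-complex determinantal measures that generalize the uniform spanning tree. We study the upper measure in codimension one on the cubical torus of side $n$ and dimension $d=2$ or $3$. The cells that lie on cycles form a random graph or a random branched surface. We show that it has a scaling limit and that its expected number of cells is asymptotic to $Cn^{d-2+\beta}$, where $\beta$ is the growth exponent of loop-erased random walk. For $d=2$, this is a conjecture of Lyons. We also obtain the scaling limit of the finite subtrees of the uniform spanning tree on these tori, with an explicit density relative to the limit in $\mathbb R^d$.

## 1. Introduction

Kalai (1983) discovered that spanning trees have higher-dimensional analogues that can be counted by determinants, provided that each is weighted by the squared order of a homology group. Lyons (2009) turned such weights into two probability measures on the $k$-dimensional subcomplexes of a finite CW-complex, the lower and upper matroidal measures. A sample from the lower measure has no $k$-cycles. A sample from the upper one has just enough to carry the $k$th homology of the ambient complex, and one would like to know what these cycles look like. For the $n\times n$ square torus and $k=1$, Lyons conjectured that the expected number of edges on cycles is asymptotic to $Cn^{5/4}$.

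The exponent is the one found by Kenyon (2000) for loop-erased random walk. The planar walk is now known to converge together with its length (Lawler, Schramm, and Werner (2004), Lawler and Viklund (2021)). So does the three-dimensional walk (Kozma (2007), Li and Shiraishi (2018), Hernández-Torres, Li, and Shiraishi (2024)). On surfaces, Kassel and Kenyon (2017) and Berestycki, Laslier, and Ray (2022) obtained limits of cycle-rooted spanning forests as unparametrized curves. The uniform spanning tree of a torus was treated by Peres and Revelle (2004) in dimensions at least 5 and by Schweinsberg (2009) in dimension 4.

We prove Lyons's conjecture, together with its analogue for random 2-complexes in the 3-torus. Let $\Theta_n$ be the set of cells on cycles for the upper measure in dimension $d-1$ on the $d$-torus of side $n$. Theorem 2.1 says that for $d=2,3$, the set $\Theta_n$ has a scaling limit and
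$$\mathbf E|\Theta_n|\sim C_d\,n^{d-2+\beta}.$$
As far as we know, the case $d=3$ is the first geometric scaling limit for a matroidal complex of dimension greater than one.

The proof moves information from $\mathbb Z^d$ to the torus by comparing determinants. The two kernels differ by a smooth term, so ratios of probabilities are Fredholm determinants that remain bounded as the mesh tends to 0. Related determinants appear in Benoist and Dubédat (2016), and a planar absolute-continuity theorem was proved by coupling in Bannier and Laslier (2022). To count cells, we trade the area of $\Theta_n$ for the length of a single random cycle. We then cut that cycle open in such a way that the missing piece enters only through a harmonic function.

Our argument relies on duality with spanning trees. It does not answer Lyons's questions about the homology of the infinite complexes when $2\le k\le d-2$, nor the question about cost discussed in his paper.

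## 2. Determinantal Measures

We recall what we need from Lyons (2003). Let $E$ be countable, let $H$ be a closed subspace of $\ell^2(E)$, and let $Y$ be the matrix of the orthogonal projection onto $H$. The determinantal measure $\mathbf P^H$ is the law of a random set $S\subseteq E$ such that for finite $\omega\subseteq A\subseteq E$,
$$\mathbf P^H[A\subseteq S]=\det Y_A,\qquad \mathbf P^H[S\cap A=\omega]=|\det(Y_A-I_{A\setminus\omega})|. \tag{2.1}$$
Here $Y_A$ is the principal submatrix and $I_{A\setminus\omega}$ is the coordinate projection. If $E$ is finite and the rows of $M$ form a basis of $H$, then for $|S|=\dim H$,
$$\mathbf P^H(S)=(\det M_S)^2/\det(MM^*), \tag{2.2}$$
where $M_S$ consists of the columns indexed by $S$.

Throughout, $d\in\{2,3\}$ and $n$ is large. The growth exponent $\beta$ equals $5/4$ if $d=2$ and lies in $(1,5/3]$ if $d=3$. Put $\mathbb T:=\mathbb R^d/\mathbb Z^d$, let $\mathbb L_n$ be the lattice $n^{-1}\mathbb Z^d$, and let $G_n:=\mathbb L_n/\mathbb Z^d$. A cycle of $G_n$ is **essential** if it is not contractible in $\mathbb T$.

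The cubes of side $1/n$ centered at the vertices of $G_n$ are the top cells of a CW-complex $X_n$. Each $(d-1)$-cell of $X_n$ is crossed by exactly one edge of $G_n$. The **upper matroidal measure** $\mathbf P^{d-1}$ is the determinantal measure of the space of $(d-1)$-cocycles of $X_n$. The **core** $\Theta_n$ of a sample is the set of cells that belong to the support of some $(d-1)$-cycle contained in the sample. We regard it also as a closed subset of $\mathbb T$.

**Theorem 2.1.** *Let $d\in\{2,3\}$.*

(i) *The core $\Theta_n$ converges in law, in the Hausdorff metric. The limit a.s. has Lebesgue measure $0$ and meets every non-contractible loop in $\mathbb T$.*

(ii) *There is $C_d\in(0,\infty)$ such that $\mathbf E|\Theta_n|\sim C_d\,n^{d-2+\beta}$.*

We prove (i) in Section 5 and (ii) in Section 6. Both parts use the following description. Let $T_n$ be the uniform spanning tree of $G_n$.

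**Lemma 2.2.** *The core can be realized as the set of cells crossed by those edges $e\notin T_n$ for which the cycle in $T_n\cup\{e\}$ is essential.*

*Proof.* By the duality in Section 3 of Lyons (2009), the cells not crossed by $T_n$ have law $\mathbf P^{d-1}$. The $(d-1)$-cycles supported on them correspond to the closed 1-forms on the discrete torus that vanish on $T_n$. Every cohomology class has exactly one such representative. Its value at $e$ is the period of the class along the cycle in $T_n\cup\{e\}$. ∎

A **unicycle** is a connected spanning subgraph $U$ of $G_n$ with exactly one cycle, $\gamma=\gamma(U)$. Write $|\gamma|$ for its number of edges and $[\gamma]\in\mathbb Z^d$ for its homology class, defined up to sign. Let $\kappa$ be the number of spanning trees of $G_n$. Let $\mathbf M_n$ be the measure that gives mass $1/(\kappa n^{d-2})$ to each unicycle whose cycle is essential.

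A spanning tree with an extra edge is the same thing as a unicycle with a marked edge on its cycle. This classical bijection, used for example by Levine and Peres (2014), gives
$$\mathbf E|\Theta_n|=n^{d-2}\,\mathbf M_n\big[|\gamma|\big]. \tag{2.3}$$

We can dominate $\mathbf M_n$ by determinantal measures, of a kind studied by Kassel and Lévy (2022). Let $H_0$ be the space of gradients on $G_n$, so that $T_n$ has law $\mathbf P^{H_0}$. For $1\le i\le d$, let $\theta_i$ be the 1-form $dx_i$. It is orthogonal to $H_0$ and has squared norm $n^{d-2}$. Put $H_i:=H_0\oplus\mathbb R\theta_i$.

Apply (2.2) to the reduced incidence matrix with the extra row $\theta_i$. The denominator is $\kappa n^{d-2}$. A maximal minor vanishes unless its columns form a unicycle, in which case it is $\pm[\gamma]_i$. Hence
$$\mathbf P^{H_i}(U)=[\gamma]_i^2\,\mathbf M_n(U),\qquad\text{and so}\qquad \mathbf M_n\le\sum_{i=1}^d\mathbf P^{H_i}. \tag{2.4}$$

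## 3. Comparison with the Infinite Lattice

Let $\mathcal U_n$ be the uniform spanning tree of $\mathbb L_n$. It is a one-ended tree, and it is determinantal for the space of all square-summable gradients; see Pemantle (1991), Burton and Pemantle (1993), and Benjamini, Lyons, Peres, and Schramm (2001). From now on, $Y$ denotes its kernel and $Y^i$ the kernel of $\mathbf P^{H_i}$. We write
$$\Delta f(x):=\sum_{y\sim x}\big(f(x)-f(y)\big),\qquad \mathcal D_n(f):=n^{2-d}\|\nabla f\|^2 .$$
For compact $K\subset\mathbb R^d$, let $\operatorname{sep}K$ be the distance from $K$ to the union of its translates by non-zero elements of $\mathbb Z^d$. When $\operatorname{sep}K>0$, we identify $K$ with its image in $\mathbb T$.

**Lemma 3.1.** *Suppose that $\operatorname{sep}K>0$ and $0\le i\le d$. There are smooth compactly supported functions $\phi_1,\phi_2,\dots$ with $\mathcal D_n(\phi_j)\le1$, and real numbers $c_{n,j}\to c_j$ with $\sum_j\sup_n|c_{n,j}|<\infty$, such that for edges $e,e'$ in $K$,*
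$$Y^i(e,e')-Y(e,e')=n^{2-d}\sum_jc_{n,j}\,\nabla\phi_j(e)\,\nabla\phi_j(e').$$
*For each $n$, the sum is finite. On $K\times K$, the Laplacian of $\sum_jc_{n,j}\phi_j(x)\phi_j(y)$ in either variable equals one and the same constant at all vertices whose neighbors lie in $K$.*

*Proof.* Let $g_n$ be the Green function of $\mathbb L_n$, normalized by $\Delta g_n=n^{d-2}\mathbf 1_{\{0\}}$. For $d=2$, this means minus the potential kernel plus a suitable constant. Let $g_n'$ be a periodic solution of $\Delta g_n'=n^{d-2}\mathbf 1_{\mathbb Z^d}-n^{-2}$. The kernels $Y$ and $Y^0$ are obtained by applying $n^{2-d}\nabla_x\nabla_y$ to $g_n(x-y)$ and $g_n'(x-y)$, respectively.

Say that lattice functions converge *smoothly* if they and their difference quotients of all orders converge locally uniformly. Away from 0, the functions $g_n$ converge to the Newtonian kernel. Being harmonic there, they converge smoothly.

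Take a smooth cutoff $\chi$ of small support that equals 1 near 0. Let $u_n$ be $g_n'$ minus the periodization of $\chi g_n$, with the additive constant in $g_n'$ chosen so that $u_n$ has mean 0. Then $n^2\Delta u_n$ converges smoothly on $\mathbb T$, so its Fourier coefficients converge and decay faster than every power, uniformly in $n$. The non-zero eigenvalues of $n^2\Delta$ converge and are bounded below, so $u_n$ converges smoothly too.

Thus $h_n:=g_n'-g_n$ converges smoothly on $\Omega:=\mathbb R^d\setminus(\mathbb Z^d\setminus\{0\})$. If $i\ge1$, subtract $x_i^2/2$ from $h_n$; this accounts for the projection $n^{2-d}\theta_i\otimes\theta_i$. In all cases, $h_n$ is even and has constant Laplacian on $\Omega$.

Multiply $h_n$ by an even cutoff that is compactly supported in $\Omega$ and equals 1 on $K-K$. Expand the product in a discrete cosine series with a fixed large period. The coefficients again converge and decay rapidly, uniformly in $n$. The addition formula for the cosine now gives $h_n(x-y)=\sum_jc_{n,j}\phi_j(x)\phi_j(y)$ on $K\times K$. Here each $\phi_j$ is a sine or cosine, cut off outside a neighborhood of $K$ and scaled so that $\mathcal D_n(\phi_j)\le 1$. ∎

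If $M$ is an invertible matrix, $v_j$ are vectors, and $B_{jk}:=\langle v_j,M^{-1}v_k\rangle$, then
$$\frac{\det\big(M+\sum_jc_{n,j}v_jv_j^*\big)}{\det M}=\det(\delta_{jk}+c_{n,j}B_{jk})=\sum_{J\text{ finite}}\det B_J\prod_{j\in J}c_{n,j}. \tag{3.1}$$
When $|B_{jk}|\le b$, Hadamard's inequality bounds the total contribution of the terms with $|J|=m$ by $\big(b\sqrt m\sum_j\sup_n|c_{n,j}|\big)^m/m!$. Hence (3.1) is bounded uniformly in $n$, and it converges if each $B_{jk}$ does.

For a cube $Q$, write $aQ$ for its concentric dilation by $a$. Write $\partial Q$ for the set of vertices of $Q$ that have a neighbor outside $Q$.

**Proposition 3.2.** *Let $Q$ be a cube of side $1/10$ and let $A$ be the set of edges with both endpoints in $Q$. There is a constant $C$ such that for all large $n$, all $0\le i\le d$, and all $\omega\subseteq A$,*
$$\mathbf P^{H_i}[S\cap A=\omega]\le C\,\mathbf P[\mathcal U_n\cap A=\omega].$$

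*Proof.* The left side is 0 if $\omega$ contains a cycle or has a component that misses $\partial Q$. Otherwise, the right side is positive, so $M:=Y_A-I_{A\setminus\omega}$ is invertible.

Apply Lemma 3.1 with $K=5Q$. Let $\psi_j$ be harmonic at the vertices of $4Q$ and equal to $\phi_j$ elsewhere, so that $\mathcal D_n(\psi_j)\le1$. For a suitable quadratic $q$, the function
$$\sum_jc_{n,j}\phi_j(x)\phi_j(y)-q(x)-q(y)$$
is already harmonic in each variable on $4Q$. It is therefore unchanged by harmonic replacement in $x$ and in $y$. Since $\nabla_x\nabla_y$ kills functions of one variable, the formula of Lemma 3.1 holds on $A$ with $\psi_j$ in place of $\phi_j$.

By (2.1), (3.1), and polarization, it suffices to prove that
$$\big|\langle\nabla\psi,M^{-1}\nabla\psi\rangle_A\big|\le C\|\nabla\psi\|^2 \tag{3.2}$$
for every finitely supported $\psi$ that is harmonic on $4Q$.

Let $u:=M^{-1}(\nabla\psi|_A)$, extended by 0, and put $w:=\nabla\psi-Yu$. Then $w=\nabla f$ for some $f$. Also, $w=0$ on $\omega$ and $w=-u$ on $A\setminus\omega$. Hence $\langle Yu,w\rangle=\langle u,w\rangle=-\|w\|_A^2$, which gives
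$$\langle\nabla\psi,w\rangle=\|w\|_{A^c}^2,\qquad \langle\nabla\psi,u\rangle=\langle\nabla\psi,Yu\rangle=\|\nabla\psi\|^2-\|w\|_{A^c}^2 .$$

Let $\bar f$ be the mean of $f$ on the shell $4Q\setminus Q$. Let $\chi$ be a fixed Lipschitz function that is 0 on $2Q$ and 1 outside $3Q$, and put $f':=\chi\cdot(f-\bar f)$. The Poincaré inequality on the shell gives $\|\nabla f'\|\le C\|w\|_{A^c}$. Since $\Delta\psi$ vanishes on $4Q$ and has sum 0,
$$\|w\|_{A^c}^2=\langle\Delta\psi,f\rangle=\langle\Delta\psi,f'\rangle=\langle\nabla\psi,\nabla f'\rangle\le C\|\nabla\psi\|\,\|w\|_{A^c}.$$
This proves (3.2). ∎

For the probability of containing a given tree, there is an exact formula, and the tree need not be small. Given a finite tree $s\subset\mathbb L_n$, put
$$\mathcal N_s(\phi):=\min\{\mathcal D_n(f): f=\phi\text{ on }s\},$$
and write $\mathcal N_s(\cdot,\cdot)$ for the associated bilinear form.

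**Proposition 3.3.** *Take $\phi_j$ and $c_{n,j}$ from Lemma 3.1 with $i=0$. For every tree $s\subset K$,*
$$W_n(s):=\frac{\mathbf P[s\subseteq T_n]}{\mathbf P[s\subseteq\mathcal U_n]}=\det\big(\delta_{jk}+c_{n,j}\,\mathcal N_s(\phi_j,\phi_k)\big).$$
*In particular, $W_n(s)$ is bounded by a constant that depends only on $K$.*

*Proof.* For a function $v$ on the edges of $s$, the number $\langle v,Y_s^{-1}v\rangle$ is the least squared norm of a vector in the range of $Y$ that agrees with $v$ on $s$. Since $s$ is connected, it follows that $n^{2-d}\langle\nabla\phi,Y_s^{-1}\nabla\phi\rangle=\mathcal N_s(\phi)\le\mathcal D_n(\phi)$. Now use (2.1) and (3.1). ∎

## 4. Local Structure

We use the same letter for a point of $\mathbb R^d$ and for the vertex of $\mathbb L_n$ obtained by rounding its coordinates down. The **ray** of a vertex is its path to infinity in $\mathcal U_n$. For finite $Z$, let $\mathcal U_n(Z)$ be the union of the rays of the points of $Z$. Diameters and distances are Euclidean unless we say otherwise. We call an event **$\delta$-likely** if its probability is at least $1-\delta$ for all large $n$.

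We shall use the following known results.

**Theorem 4.1.** *Let $d\in\{2,3\}$, let $Q$ be any cube, and let $\delta>0$.*

(U1) *The rays of finitely many given points, traversed at $n^\beta$ edges per unit time, converge jointly in law, locally uniformly. Each limit curve a.s. is injective, tends to infinity, and avoids any given point other than its origin.*

(U2) *For each $z$, there is $\epsilon>0$ such that the following is $\delta$-likely. Random walk from any vertex of $Q$ within $\epsilon$ of the ray of $z$ has probability at least $1-\delta$ to hit that ray before moving distance $\delta$.*

(U3) *There are $L<\infty$ and a finite set $Z$ such that the following is $\delta$-likely. Any two vertices of $Q$ are joined in $\mathcal U_n$ by at most $Ln^\beta$ edges, and each vertex of $Q$ is joined to $\mathcal U_n(Z)$ by a path of diameter at most $\delta$.*

(U4) *Run two independent random walks from $0$ in $\mathbb Z^d$ until they leave the ball of radius $r$. The probability $\operatorname{Es}(r)$ that the first, after time $0$, avoids the loop erasure of the second is at most $Cr^{\beta-2}$.*

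For $d=2$, (U1) comes from Lawler, Schramm, and Werner (2004) and Lawler and Viklund (2017); see Section 3 of Holden and Sun (2018) for the whole plane. Property (U2) is the Beurling estimate. For (U3), see Schramm (2000) and Barlow and Masson (2011). For (U4), see Barlow and Masson (2010) and Lawler (2014).

For $d=3$, (U1)–(U3) are in Angel, Croydon, Hernández-Torres, and Shiraishi (2021), who build on Sapozhnikov and Shiraishi (2018). Their convergence is along powers of 2, a restriction removed by Hernández-Torres, Li, and Shiraishi (2024). Property (U4) is due to Li and Shiraishi (2019).

We also use the algorithm of Wilson (1996): given some rays, the path from a further vertex to their union is a loop-erased random walk.

Let $S$ be a spanning tree or unicycle of $G_n$ and let $Z\subset\mathbb T$ be finite and non-empty. Define $S(Z)$ by repeatedly deleting the leaves of $S$ that are not in $Z$. For a tree, this is the subtree spanned by $Z$. The **nodes** of $S(Z)$ or $\mathcal U_n(Z)$ are the points of $Z$ and the vertices of degree at least 3. We consider three properties, both on the torus and for $S=\mathcal U_n$.

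- **Net$(\delta)$:** Every vertex is joined to a point of $Z$ by a path in $S$ of diameter at most $\delta$.
- **Near$(\epsilon,\delta)$:** Any two vertices of $S(Z)$ within distance $\epsilon$ are joined by a path in $S$ of diameter at most $\delta$.
- **Node$(\epsilon)$:** In $S(Z)$, the points of $Z$ have degree at most 1, all degrees are at most 3, and distinct nodes are at distance at least $\epsilon$.

**Lemma 4.2.** *Take $S=\mathcal U_n$ and restrict these properties to the vertices of a cube $Q$. Let $\delta>0$. For every finite $Z$, there is $\epsilon>0$ for which Near$(\epsilon,\delta)$ and Node$(\epsilon)$ are $\delta$-likely. For some finite $Z$, Net$(\delta)$ is $\delta$-likely.*

*Proof.* For two vertices on one ray, Near follows from the injectivity in (U1), because (U3) bounds the time of the ray's last visit to $Q$.

For two rays, generate the second from the first by Wilson's algorithm. Consider the first time that the walk is at a vertex of $Q$ within $\epsilon$ of the first ray. Given $\delta'>0$, (U2) shows that for small $\epsilon$, the walk is likely to stop before moving a further $\delta'$. In that case, any two vertices of $Q$ that are $\epsilon$-close and lie on different unmerged parts of the rays are within $2\delta'+\epsilon$ of the merging point. Apply the case of one ray to each vertex and the merging point.

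By (U1), each point of $Z$ is likely to be at a definite distance from the rays of the others, and hence from all branch points. In Wilson's algorithm, each new walk creates one branch point. It is unlikely to come within $\epsilon$ of any of the finitely many earlier ones before it stops. For $d=3$, this follows from transience. For $d=2$, it holds because the walk is likely to stop before leaving a large ball. This proves Node.

Finally, take $Z$ from (U3), and take $\epsilon\le\delta$ for which Near$(\epsilon,\delta)$ is likely in a larger cube. Divide that cube into finitely many pieces of diameter at most $\epsilon/2$. In each piece that meets $\mathcal U_n(Z)$, select a vertex of $\mathcal U_n(Z)$ and the point of a fine finite grid $Z'$ nearest to it. By (U2), if the grid is fine enough, then it is likely that each of these grid points reaches $\mathcal U_n(Z)$ while staying within $\epsilon/2$ of its selected vertex. Then Net$(3\delta)$ holds for $Z'$. ∎

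For a set $B$ of vertices, let $\Pi_B\phi(x)$ be the expected value of $\phi$ at the point where random walk from $x$ first visits $B$. Walks that never visit $B$ contribute 0.

**Corollary 4.3.** *Let $s_n$ be the subtree of $\mathcal U_n$ spanned by a given finite set of at least two points. There is a coupling in which $s_n$ converges in probability to a tree $s$ embedded in $\mathbb R^d$, in the sense that the combinatorial types agree and the parametrized arcs between nodes converge uniformly. For bounded continuous $\phi$, the functions $\Pi_{s_n}\phi$ and $\Pi_{s_n+\mathbb Z^d}\phi$ converge in probability, in $L^1_{\rm loc}$, to their Brownian counterparts.*

*Proof.* Couple the rays so that they converge a.s. The merging times are tight by (U3). By Near, two limit curves cannot meet before a limit point of their discrete merging times. Hence the merging times converge to the first meeting times of the limit curves. Together with Node, this gives the first assertion.

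Couple an independent random walk from $x$ with Brownian motion. Let $o$ be the point where the part common to all the limit rays leaves $s$. Away from $o$, a walk that comes very close to $s_n$ is likely to hit $s_n$ before moving far, by (U2). Brownian motion avoids $o+\mathbb Z^d$. Therefore the rescaled hitting times of $s_n$ and of $s_n+\mathbb Z^d$ converge in probability, in $[0,\infty]$, to the Brownian hitting times.

In the plane, and for the periodic set, these times are tight by (U2). In the remaining case, transience makes a very late hit unlikely. Thus the expectations converge in probability for each $x$, and we may integrate over $x$. ∎

We now move Lemma 4.2 to the torus.

**Lemma 4.4.** *Let $S$ have law $\mathbf P^{H_i}$, where $0\le i\le d$, and let $\delta>0$. For some finite $Z\subset\mathbb T$, Net$(\delta)$ is $\delta$-likely. For every finite non-empty $Z$, there is $\epsilon>0$ such that Near$(\epsilon,\delta)$, Node$(\epsilon)$, and the following are $\delta$-likely:*

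(a) *any two vertices are joined in $S$ by at most $n^\beta/\epsilon$ edges;*

(b) *every path in $S(Z)$ of diameter at least $1/4$ has at least $\epsilon n^\beta$ edges.*

*Proof.* We may assume that $\delta<1/100$. Cover $\mathbb T$ by finitely many cubes $\frac13Q$, where each $Q$ has side $1/10$. For a forest $\omega$ in $Q$, let $\omega^*$ be the set of edges in $\frac12Q$ that lie on a path of $\omega$ with both ends in $Z\cup\partial Q$. If $\omega$ is the restriction of $S$, then $\omega^*$ contains every edge of $S(Z)$ in $\frac12Q$.

Suppose instead that $\omega$ is the restriction of $\mathcal U_n$. An edge of $\omega^*$ then lies on the ray of one end of its path. If that end is in $\partial Q$, the ray travels more than $1/50$ before reaching the edge. By (U3), there is therefore a finite set $Z_0$ for which
$$\omega^*\subseteq\mathcal U_n\big((Z\cap Q)\cup Z_0\big)$$
is as likely as we wish.

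Consequently, Lemma 4.2 gives Near and Node for $\omega^*$, and Net for the vertices of $\frac12Q$. By (U3), both $\omega^*$ and every path of $\omega$ are likely to have $O(n^\beta)$ edges. By the equicontinuity in (U1), every path of $\omega^*$ from $\frac13Q$ to $\partial(\frac12Q)$ is likely to have at least $\epsilon n^\beta$ edges.

All these events depend only on $\omega$, so Proposition 3.2 transfers them to $S$. Take a union bound over the cubes. For (a), use a set $Z$ for which Net is likely, and join two vertices through $S(Z)$. ∎

## 5. Scaling Limits

Let $\widetilde T_n$ be the lift of $T_n$ to $\mathbb L_n$ that contains 0. Its translates by $\mathbb Z^d$ partition the vertices of $\mathbb L_n$.

Fix a finite set $Z\subset[0,1)^d$ that contains 0 and at least one other point. Put $t_n:=T_n(Z)$, and let $\tilde t_n\subseteq\widetilde T_n$ be its lift. Then $\tilde t_n$ is spanned by the points $z+\lambda(z)$ for some random $\lambda\colon Z\to\mathbb Z^d$ with $\lambda(0)=0$. For each possible $\lambda$, let $s_n^\lambda$ be the subtree of $\mathcal U_n$ spanned by the same points, and let $s^\lambda$ be its limit.

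**Theorem 5.1.** *The tree $\tilde t_n$, with its arcs traversed at $n^\beta$ edges per unit time, converges in law. The limit law is*
$$\sum_\lambda W(s)\,\mathbf 1_{\{\operatorname{sep}s>0\}}\,\mathbf P[s^\lambda\in ds],\qquad W(s):=\det\big(\delta_{jk}+c_j\,\mathcal N_s(\phi_j,\phi_k)\big).$$
*Here $\phi_j$ and $c_j$ are given by Lemma 3.1 for a neighborhood of $s$, and $\mathcal N_s(\phi)$ is the least Dirichlet integral of a function that agrees with $\phi$ on $s$.*

*Proof.* Let $s$ be a lattice tree spanned by the points $z+\lambda(z)$, with $\operatorname{sep}s>0$. Then $\tilde t_n=s$ iff $s\subseteq T_n$, while $s_n^\lambda=s$ iff $s\subseteq\mathcal U_n$. Hence for every $\Phi\ge0$ that vanishes when $\operatorname{sep}s=0$,
$$\mathbf E\,\Phi(\tilde t_n)=\sum_\lambda\mathbf E\big[W_n(s_n^\lambda)\,\Phi(s_n^\lambda)\big]. \tag{5.1}$$

Near$(\epsilon,\delta)$ with $\epsilon,\delta<1/4$ implies that $\operatorname{sep}\tilde t_n\ge\epsilon$, since vertices joined by a path of small diameter have nearby lifts. By Lemma 4.4, we may therefore restrict attention to bounded continuous $\Phi$ supported on $\{\operatorname{sep}\ge\epsilon\}$.

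If $\operatorname{sep}s\ge\epsilon$, then the $\epsilon/2$-neighborhood of $s$ has volume at most 1. A connected such set that contains 0 thus lies in a ball whose radius depends only on $\epsilon$. It follows that only finitely many $\lambda$ contribute. By compactness, there are finitely many sets $K$ with $\operatorname{sep}K>0$ such that each tree in question lies in one of them. So $W_n$ is uniformly bounded on these trees.

It remains to see that $W_n(s_n^\lambda)$ converges in probability. Let $\phi$ be smooth and compactly supported, and let $\chi$ be a smooth cutoff that equals 1 on $K$. The minimizer that defines $\mathcal N_s(\phi)$ is $c+\Pi_s(\phi-c\chi)$ for some $|c|\le\|\phi\|_\infty$. Therefore
$$\mathcal N_s(\phi)=\min_{|c|\le\|\phi\|_\infty}\ n^{-d}\sum_x\Pi_s(\phi-c\chi)(x)\cdot n^2\Delta(\phi-c\chi)(x).$$
For $s=s_n^\lambda$, this converges in probability to its continuum counterpart by Corollary 4.3. Now apply polarization, Proposition 3.3, and the remark after (3.1). ∎

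*Proof of Theorem 2.1(i).* By Lemma 2.2, the core consists of the cells whose lifts separate two different translates of $\widetilde T_n$.

Choose $Z$ so that Net$(\delta)$ is $\delta$-likely. Let $\Theta_n^\delta$ be the set of points of $\mathbb T$ that have two different lifts within $2\delta$ of $\{z+\lambda(z):z\in Z\}$. On Net$(\delta)$, we have $\Theta_n\subseteq\Theta_n^\delta$. Conversely, near a lift of a point of $\Theta_n^\delta$ there are vertices of two different translates of $\widetilde T_n$, and a shortest lattice path between them crosses the core. Thus the Hausdorff distance between $\Theta_n$ and $\Theta_n^\delta$ is $O(\delta)$.

The set $\Theta_n^\delta$ depends only on $\lambda$, whose law converges by Theorem 5.1. Hence the laws of $\Theta_n$ form a Cauchy sequence in the Prokhorov metric.

A loop that avoids $\Theta_n$ lifts to a path within the cubes of a single translate of $\widetilde T_n$, so it is contractible. By compactness, the limit meets every non-contractible loop.

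By (U1) and (U3), the paths of $\mathcal U_n$ between vertices of a unit cube are likely to stay in a fixed large ball. Rescale this statement and apply Proposition 3.2. As $\epsilon\to0$, it becomes arbitrarily likely that all vertices within $\epsilon$ of a given point are joined in $T_n$ inside a cube of side $1/10$. So the limit a.s. misses any given point, and it has measure 0 by Fubini's theorem. ∎

## 6. The Size of the Core

We begin with the estimate that supplies uniform integrability.

**Lemma 6.1.** *We have $\mathbf E|\Theta_n|^2\le Cn^{2(d-2+\beta)}$. Consequently,*
$$\lim_{L\to\infty}\limsup_{n\to\infty}\ n^{-\beta}\,\mathbf M_n\big[|\gamma|\,;\ |\gamma|>Ln^\beta\big]=0 .$$

*Proof.* Consider an edge $xy$ and the ball of radius $r<n/4$ about $x$, in lattice units. If $xy$ crosses the core, then $x$ and $y$ are not joined by those edges of $T_n$ that meet the ball. This event is decreasing.

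Given all the other edges, the tree on these edges stochastically dominates the wired spanning tree of the ball. For the wired tree, the event has probability $\operatorname{Es}(r)$, by Wilson's algorithm and symmetry. Thus two edges at large lattice distance $4r$ both cross the core with probability at most $\operatorname{Es}(r)^2$. Since $d+2\beta>4$, (U4) gives
$$\mathbf E|\Theta_n|^2\le Cn^d\sum_{r\le n}r^{d-1}r^{2\beta-4}\le C'n^{2(d-2+\beta)}.$$

By the bijection behind (2.3), the quantity in the second assertion is at most $n^{2-d-\beta}\,\mathbf E[|\Theta_n|;B]$, where $B$ is the event that $T_n$ has a path with at least $Ln^\beta-1$ edges. Apply the Cauchy–Schwarz inequality and Lemma 4.4(a). ∎

Next we cut the cycle open. Fix $Z$ as in Section 5. For a unicycle $U$, essential or not, let $m$ be the number of nodes of $U(Z)$ on $\gamma$. If $m\ge2$, they divide $\gamma$ into $m$ **arcs**. Removing an arc $\eta$, while keeping its endpoints $u$ and $v$, leaves a tree $t$ spanned by $Z$.

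Let $d_t(u,v)$ be the number of edges of $t$ between $u$ and $v$, and let $b_t(u,v)$ be the number of nodes of $t$ strictly between them. Put
$$\ell(t,u,v):=\frac{n^{-\beta}\,d_t(u,v)}{1+b_t(u,v)} .$$
Since $d_t(u,v)=|\gamma|-|\eta|$ and $1+b_t(u,v)=m-1$, we have
$$\sum_{\eta}\ell(t,u,v)=n^{-\beta}|\gamma| . \tag{6.1}$$
Each term here depends on the removed arc only through its endpoints.

For $u,v\in t$, define the **excursion kernel**
$$\mathcal E_t(u,v):=\sum_{x\sim u}\Pi_t\mathbf 1_{\{v\}}(x),$$
where the random walk is on $G_n$.

**Lemma 6.2.** *Let $F(t,u,v)\ge0$ be symmetric in $u$ and $v$, and suppose that it vanishes when they are equal or adjacent. Then*
$$\frac1\kappa\sum_{U}\sum_{\eta}F(t,u,v)=\frac12\,\mathbf E\sum_{u,v\in t_n}\mathcal E_{t_n}(u,v)\,F(t_n,u,v),$$
*where $U$ runs over all unicycles with $m\ge2$.*

*Proof.* The pairs $(U(Z),\eta)$ correspond bijectively to the pairs $(t,\eta)$ in which $t$ is a tree spanned by $Z$ and $\eta$ is a path that meets $t$ only at its two distinct endpoints.

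Write $\kappa(B)$ for the number of spanning forests rooted at the vertices of $B$. There are $\kappa(t\cup\eta)$ unicycles with $U(Z)=t\cup\eta$, and $\mathbf P[t_n=t]=\kappa(t)/\kappa$. The ratio $\kappa(t\cup\eta)/\kappa(t)$ is the probability, given $t_n=t$, that $T_n$ contains all of $\eta$ but its first edge $ux$. By Wilson's algorithm, this is the probability that loop-erased walk from $x$ to $t$ traces the rest of $\eta$. Summing over $\eta$ from $u$ to $v$ gives $\mathcal E_t(u,v)$. ∎

We need two properties of the kernel. Let $p(t)$ be the maximum, over all starting points, of the probability that random walk moves more than $1/20$ before hitting $t$.

**Lemma 6.3.**

(i) *On compact subsets of $\mathbb T\times\mathbb T$ that miss the diagonal, the measures $n^{2-d}\mathcal E_t$ are bounded uniformly in $n$ and $t$. When $t$ is the image of the tree $s_n$ of Corollary 4.3, they converge vaguely off the diagonal, in probability.*

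(ii) *The total contribution to $n^{2-d}\sum_{u,v}\mathcal E_t(u,v)$ from walks that reach distance $1/3$ from $u$ before hitting $t$ is at most $Cp(t)$.*

*Proof.* Let $f$ and $g$ be smooth functions on $\mathbb T$ with disjoint supports. Summation by parts gives
$$n^{2-d}\sum_{u,v}\mathcal E_t(u,v)f(u)g(v)=-n^{2-d}\langle f,\Delta\Pi_tg\rangle=-n^{-d}\sum_xn^2\Delta f(x)\cdot\Pi_tg(x).$$
This is bounded in terms of $f$ and $g$, and it converges by Corollary 4.3. Part (i) follows.

For (ii), let $f\ge0$ be smooth and supported in a ball $B$ of radius $1/20$. Let $k(x)$ be the probability that the walk from $x$ leaves the concentric ball $3B$ before hitting $t$. On $B$, the function $k$ vanishes on $t$ and is harmonic elsewhere. The contribution of a given $u\in t\cap B$ is at most $-\Delta k(u)$. Hence the total, weighted by $f(u)$, is at most
$$-\langle f,\Delta k\rangle=-\langle\Delta f,k\rangle\le Cn^{d-2}p(t).$$
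Sum over a fixed partition of unity. ∎

*Proof of Theorem 2.1(ii).* By (2.3), we must show that $a_n:=n^{-\beta}\mathbf M_n[|\gamma|]$ has a finite positive limit. Given $\alpha>0$, we shall construct a convergent sequence $I_n$ with $|a_n-I_n|\le C\alpha$ for large $n$, where $C$ depends only on $d$.

First choose $L\ge1$ so that the $\limsup$ in Lemma 6.1 is less than $\alpha$. Then use Lemma 4.4 to choose, in order, a set $Z\ni0$, a number $\epsilon_1<1/4$, and a number $\epsilon\le\epsilon_1$ such that
$$\text{Net}(1/50),\qquad\text{Node}(\epsilon_1),\qquad\text{Near}(\epsilon,\epsilon_1/2) \tag{6.2}$$
are each $(\alpha/L)$-likely under $\mathbf P^{H_0},\dots,\mathbf P^{H_d}$. Call a unicycle **good** if its cycle is essential, $|\gamma|\le Ln^\beta$, and (6.2) holds. By (2.4), the unicycles that are not good contribute at most $C\alpha$ to $a_n$.

For a tree $t$ spanned by $Z$ and $u,v\in t$, let $\tilde t$ be the lift containing 0, and let $\tilde u,\tilde v\in\tilde t$ be the lifts of $u$ and $v$. Consider these conditions:

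1. $\operatorname{sep}\tilde t\ge\epsilon$, and $u$ and $v$ are at distance at least $\epsilon$ from the nodes of $t$;
2. $\tilde u-\tilde v$ is within $1/10$ of $\mathbb Z^d\setminus\{0\}$;
3. $n^{-\beta}d_t(u,v)\le L$.

Let $\chi(t,u,v)\in[0,1]$ be a fixed continuous function of the quantities that appear in these conditions, symmetric in $u$ and $v$. Choose it to equal 1 when they hold, and to vanish unless they hold with $\epsilon/2$, $1/5$, and $2L$ in place of $\epsilon$, $1/10$, and $L$. Put $F:=\chi\ell$, so that $F\le2L$, and define
$$I_n:=\frac{n^{2-d}}2\,\mathbf E\sum_{u,v\in t_n}\mathcal E_{t_n}(u,v)\,F(t_n,u,v)=\frac1{\kappa n^{d-2}}\sum_U\sum_\eta F(t,u,v). \tag{6.3}$$
The second equality is Lemma 6.2.

*The sequence $I_n$ converges.* By (5.1), the expectation in (6.3) is a finite sum of expectations involving the trees $s_n^\lambda$. Use the coupling of Corollary 4.3. The factor $W_n$ is bounded and converges in probability. On the support of $F$, the points $u$ and $v$ are at distance at least $\epsilon/2$ in $\mathbb T$, by conditions 1 and 2.

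Since the limit tree is embedded, $n^{-\beta}d_t$ converges uniformly to a continuous function of the two points. The function $b_t$ is locally constant away from the nodes. Hence $F$ converges uniformly to a continuous function that vanishes near the diagonal. Lemma 6.3(i) and bounded convergence now give the claim.

*Good unicycles contribute equally to $a_n$ and $I_n$.* Let $U$ be good. A path from a vertex of $\gamma$ to $Z$ must pass through a node on $\gamma$. By Net$(1/50)$, it follows that $m\ge2$ and that each vertex of an arc is within $1/50$ of an endpoint of that arc. Thus each arc has diameter at most $1/10$. As $\gamma$ is essential, condition 2 holds. Condition 3 is clear.

The endpoints of an arc have degree 3 in $U(Z)$, so they are not nodes of $t$. They are at distance at least $\epsilon_1$ from the nodes of $t$ and from each other. Two vertices of $t$ within distance $\epsilon$ are joined in $U$ by a simple path of diameter at most $\epsilon_1/2$. Such a path cannot contain the removed arc, so it lies in $t$. Hence $\operatorname{sep}\tilde t\ge\epsilon$.

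Therefore $\chi=1$ for every arc of $U$, and the claim follows from (6.1). Every other unicycle with an essential cycle contributes no more to $I_n$ than to $a_n$.

*Contractible cycles contribute little to $I_n$.* Suppose that $\gamma$ is contractible and $F(t,u,v)>0$. Then $\eta$ lifts to a path from $\tilde u$ to $\tilde v$, and $|\tilde u-\tilde v|\ge4/5$. So every walk whose loop erasure gives $\eta$ reaches distance $1/3$ from $u$. By the proof of Lemma 6.2 and by Lemma 6.3(ii), these terms contribute at most $CL\,\mathbf E\,p(t_n)$.

Let $q(t)$ be the maximum probability that a walk hits $t$ more than $1/40$ from its starting point. The strong Markov property gives $p(t)\le2q(t)$. By Wilson's algorithm, $q(t_n)$ is at most the conditional probability, given $t_n$, that Net$(1/50)$ fails for $T_n$. Thus $\mathbf E\,p(t_n)\le2\alpha/L$, and the contribution is at most $C\alpha$.

We have shown that $|a_n-I_n|\le C\alpha$ for large $n$. Since $\alpha$ is arbitrary, $a_n$ converges to a finite limit.

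*The limit is positive.* By Lemma 4.4, there are $Z$ and $\epsilon>0$ such that, with $\mathbf P^{H_1}$-probability at least $1/2$, Net$(1/50)$ holds and $|\gamma|\ge\epsilon n^\beta$. On this event, $\gamma$ consists of at most $|Z|$ arcs of diameter at most $1/10$, so $|[\gamma]_1|\le|Z|$. By (2.4), $a_n\ge\epsilon/(2|Z|^2)$ for large $n$. ∎

Two natural questions remain.

- For $d=3$, does $n^{-1-\beta}|\Theta_n|$ converge in law to a Minkowski content of the limiting surface?
- How large is the core of $\mathbf P^k$ on the $d$-torus when $2\le k\le d-2$, where no spanning tree is available?

## References

Angel, O., Croydon, D. A., Hernández-Torres, S., and Shiraishi, D. (2021). Scaling limits of the three-dimensional uniform spanning tree and associated random walk. *Ann. Probab.* **49**, 3032–3105.

Bannier, A. and Laslier, B. (2022). Does a portion of dimer configuration determines its domain of definition? arXiv:2210.13398.

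Barlow, M. T. and Masson, R. (2010). Exponential tail bounds for loop-erased random walk in two dimensions. *Ann. Probab.* **38**, 2379–2417.

Barlow, M. T. and Masson, R. (2011). Spectral dimension and random walks on the two dimensional uniform spanning tree. *Comm. Math. Phys.* **305**, 23–57.

Benjamini, I., Lyons, R., Peres, Y., and Schramm, O. (2001). Uniform spanning forests. *Ann. Probab.* **29**, 1–65.

Benoist, S. and Dubédat, J. (2016). An SLE$_2$ loop measure. *Ann. Inst. H. Poincaré Probab. Statist.* **52**, 1406–1436.

Berestycki, N., Laslier, B., and Ray, G. (2022). Dimers on Riemann surfaces II: conformal invariance and scaling limit. arXiv:2207.09875.

Burton, R. and Pemantle, R. (1993). Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. *Ann. Probab.* **21**, 1329–1371.

Hernández-Torres, S., Li, X., and Shiraishi, D. (2024). Sharp one-point estimates and Minkowski content for the scaling limit of three-dimensional loop-erased random walk. arXiv:2403.07256.

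Holden, N. and Sun, X. (2018). SLE as a mating of trees in Euclidean geometry. *Comm. Math. Phys.* **364**, 171–201.

Kalai, G. (1983). Enumeration of $\mathbb Q$-acyclic simplicial complexes. *Israel J. Math.* **45**, 337–351.

Kassel, A. and Kenyon, R. (2017). Random curves on surfaces induced from the Laplacian determinant. *Ann. Probab.* **45**, 932–964.

Kassel, A. and Lévy, T. (2022). Determinantal random subgraphs. Preprint.

Kenyon, R. (2000). The asymptotic determinant of the discrete Laplacian. *Acta Math.* **185**, 239–286.

Kozma, G. (2007). The scaling limit of loop-erased random walk in three dimensions. *Acta Math.* **199**, 29–152.

Lawler, G. F. (2014). The probability that planar loop-erased random walk uses a given edge. *Electron. Commun. Probab.* **19**, no. 51.

Lawler, G. F., Schramm, O., and Werner, W. (2004). Conformal invariance of planar loop-erased random walks and uniform spanning trees. *Ann. Probab.* **32**, 939–995.

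Lawler, G. F. and Viklund, F. (2017). Convergence of radial loop-erased random walk in the natural parametrization. arXiv:1703.03729.

Lawler, G. F. and Viklund, F. (2021). Convergence of loop-erased random walk in the natural parameterization. *Duke Math. J.* **170**, 2289–2370.

Levine, L. and Peres, Y. (2014). The looping constant of $\mathbb Z^d$. *Random Structures Algorithms* **45**, 1–13.

Li, X. and Shiraishi, D. (2018). Convergence of three-dimensional loop-erased random walk in the natural parametrization. arXiv:1811.11685.

Li, X. and Shiraishi, D. (2019). One-point function estimates for loop-erased random walk in three dimensions. *Electron. J. Probab.* **24**.

Lyons, R. (2003). Determinantal probability measures. *Publ. Math. Inst. Hautes Études Sci.* **98**, 167–212.

Lyons, R. (2009). Random complexes and $\ell^2$-Betti numbers. *J. Topol. Anal.* **1**, 153–175.

Pemantle, R. (1991). Choosing a spanning tree for the integer lattice uniformly. *Ann. Probab.* **19**, 1559–1574.

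Peres, Y. and Revelle, D. (2004). Scaling limits of the uniform spanning tree and loop-erased random walk on finite graphs. arXiv:math/0410430.

Sapozhnikov, A. and Shiraishi, D. (2018). On Brownian motion, simple paths, and loops. *Probab. Theory Related Fields* **172**, 615–662.

Schramm, O. (2000). Scaling limits of loop-erased random walks and uniform spanning trees. *Israel J. Math.* **118**, 221–288.

Schweinsberg, J. (2009). The loop-erased random walk and the uniform spanning tree on the four-dimensional discrete torus. *Probab. Theory Related Fields* **144**, 319–370.

Wilson, D. B. (1996). Generating random spanning trees more quickly than the cover time. In *Proc. 28th ACM Symposium on the Theory of Computing*, 296–303.
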